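\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sinr}{\mathsf{SINR}}
\newcommand{\mr}{M_{\mathrm{R}}}
\newcommand{\rml}{R_{\mathrm{ML}}}

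\begin{document}

\title{All-Pass Scrambling Achieves the MIMO Uplink Capacity\\ with Single-User Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multiple-antenna uplink whose transmitters do not know the channel, joint maximum likelihood (ML) decoding succeeds whenever the rates lie inside the capacity region of the realized channel. The zero-forcing, successive cancellation, and integer-forcing receivers need only single-user decoders, but each of them falls far short of this benchmark on some channels. This paper shows that single-user decoding need not cost any rate. Each transmitter uses an ordinary code for the scalar Gaussian channel, followed by a fixed, nearly all-pass filter. The receiver performs MMSE successive cancellation, always choosing a user whose next codeword is currently decodable. For every $\epsilon>0$, one set of filters makes this receiver succeed on \emph{every} channel whose joint ML rate region contains the rates with slack $\epsilon$. This holds for any number of users and receive antennas, and in the presence of intersymbol interference. Up to logarithmic factors, the filter memory is of order $1/\epsilon$ and the frame length is of order $1/\epsilon^2$, and both are polynomial in the number of users and the sum rate. These two orders in $\epsilon$ are shown to be necessary for the architecture. It follows that single-user decoders approach the joint ML outage rate under every fading law and at every SNR. With interleavers in place of filters, the same principle is shown to apply to every memoryless multiple-access channel with finite input alphabets.
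\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider $K$ single-antenna users who transmit to a multiple-antenna receiver over a quasi-static channel. The users cannot cooperate, and only the receiver knows the channel matrix. This is the basic model of a slow fading uplink, and it also describes a single transmitter that does not code across its antennas. Its capacity is well understood. The question that has driven the design of multiple-input multiple-output (MIMO) receivers is whether this capacity can be reached with nothing more than linear signal processing and decoders for the single-input single-output (SISO) additive white Gaussian noise (AWGN) channel. Earlier work falls into four groups.

\noindent\textbf{Joint ML Receivers:} Independent Gaussian codebooks and joint ML decoding succeed on every channel whose capacity region contains the rates in its interior. They therefore attain the best outage probability and the best diversity-multiplexing tradeoff (DMT) \cite{tvz04}. However, the decoder must search over the product of all codebooks.

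\noindent\textbf{Successive Cancellation Receivers:} Minimum mean-squared error (MMSE) equalization with successive interference cancellation (SIC) reaches the corner points of the capacity region \cite{vg97}. Time sharing or rate splitting \cite{ru96,gruw01} reaches the other points, but the transmitters must then adapt to the channel. The scheme of \cite{nesw06} copes with an unknown set of active users on the scalar channel, provided that each user knows its own gain. Without channel knowledge, SIC has a suboptimal DMT, even if the decoding order is optimized as in V-BLAST \cite{wfgv98,jvl11}. When the antennas can be precoded jointly, the channel can be triangularized for several receivers at once \cite{klhe15}, but this is not possible in an uplink.

\noindent\textbf{Integer-Forcing Receivers:} Zhan, Nazer, Erez, and Gastpar \cite{zneg14} proposed to decode integer combinations of lattice codewords. Their receiver attains the optimal DMT under Rayleigh fading when there are at least as many receive antennas as users. They also exhibit channels on which its gap to joint ML decoding is unbounded \cite[Section V-C]{zneg14}. Successive integer-forcing can attain the sum capacity, but at rate tuples that depend on the channel \cite{oen13}. Ordentlich and Erez \cite{oe15} obtained a constant gap for all channels by precoding jointly across the antennas. For the uplink, Domanovitz and Erez \cite{de19} showed numerically that separate precoders recover a large fraction of the symmetric capacity.

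\noindent\textbf{Staggered and Coupled Transmission:} Staggering codewords in time goes back to D-BLAST \cite{foschini96}. Sliding-window superposition coding \cite{wkcps} uses it to attain the joint decoding rates of a two-user interference channel with point-to-point codes, the layers being designed for that channel. Polar codes can be built for a given interference network \cite{ws14}. Spatially coupled codes with an iterative multiuser receiver have been observed numerically to be nearly universal for the two-user binary-input Gaussian channel \cite{ynpn11}. Truhachev \cite{truhachev13} reaches the capacity region of the scalar Gaussian multiple-access channel by superimposing many coupled streams and demodulating them iteratively. Sparse regression codes have recently been proposed for the MIMO case \cite{yllcc26}. These coupled and sparse constructions rely on special signal formats and multiuser iterations.

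To our knowledge, no architecture built from SISO AWGN codes was known to approach the joint ML rates on all uplink channel matrices. This paper gives one.

\noindent\textbf{All-Pass Scrambling:} Each user passes its coded symbols through its own random, nearly all-pass filter. Long lossless filters were used by Wornell \cite{wornell95} to average out fading. Here their purpose is to let the \emph{receiver} choose the operating point on the boundary of the capacity region.

For intuition, consider two users, and suppose that the filter of user 2 delays different frequencies by amounts that sweep from $0$ to $L$ symbols. Let the receiver keep the decoding of user 1 ahead of that of user 2 by $\tau$ symbols. At frequencies whose delay is below $\tau$, the next symbol of user 2 lands where user 1 has already been cancelled. At the other frequencies, the undecoded symbols of user 2 land later than the next symbol of user 1. Thus the two decoding orders are in force on complementary parts of the band. By changing $\tau$, the receiver moves from one corner point to the other, while the transmitters do nothing.

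The proof does not follow this picture. It shows directly that the receiver can never get stuck. At any stage of decoding, consider the next symbol of each unfinished user. By the matrix Szeg\H{o} formula, the determinant of the error covariance of these symbols is controlled by the sum capacity of those users. We show that random filters make the corresponding steady-state covariance nearly diagonal, for all channels and all stages at once. The individual rates then add up to nearly the sum capacity, so at least one user can proceed.

The paper is organized as follows. Sections~\ref{sec:problem} and~\ref{sec:conv} state the problem and review the benchmarks. Section~\ref{sec:arch} presents the architecture and the main result, Theorem~\ref{thm:main}. Section~\ref{sec:fixed} shows that its dependence on the gap to capacity is optimal for this architecture, up to logarithmic factors. Section~\ref{sec:fading} treats slow fading and external interference, and Section~\ref{sec:dmc} treats general memoryless channels. The longer proofs are in the appendices.

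\section{Problem Statement}
\label{sec:problem}

Vectors and matrices are set in boldface. The transpose and conjugate transpose of $\bX$ are $\bX^T$ and $\bX^*$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, and $\preceq$ is the positive semidefinite order. Logarithms are natural. For a function of frequency, $\int f$ means $\frac{1}{2\pi}\int_{-\pi}^{\pi}f(\omega)\,d\omega$. For a tuple $\bR=(R_1,\ldots,R_K)$ and a set $\cS$ of users, $R(\cS)=\sum_{k\in\cS}R_k$. As in \cite{zneg14}, complex channels are handled through their real-valued representation.

\begin{definition}[Encoders]
There are $K\ge2$ users with independent messages and rates $R_k>0$. Each has one transmit antenna and average power at most $1$. The encoders do not communicate and do not know the channel. Each may share a random seed with the receiver, as is done for the dithers of a lattice code.
\end{definition}

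\begin{definition}[Channel]
A channel of \emph{memory} $\nu\ge0$ with $\mr$ receive antennas has output
\[
\mathbf{y}[t]=\sum_{u=0}^{\nu}\bH_u\mathbf{x}[t-u]+\mathbf{z}[t],\qquad \bH_u\in\mathbb{R}^{\mr\times K},
\]
where the noise entries are i.i.d.\ $\mathcal{N}(0,1)$. The signal-to-noise ratio (SNR) is absorbed into the gains. The frequency response is $\bH(\omega)=\sum_u\bH_ue^{\ii u\omega}$, and $\bH_\cS$ consists of its columns indexed by $\cS$. The receiver knows $\bH$. The model of \cite{zneg14} is the flat case $\nu=0$.
\end{definition}

\begin{definition}[Slack]
Let
\[
C_\cS(\bH)=\frac12\int\log\det\big(\bI+\bH_\cS^*\bH_\cS\big).
\]
The channel \emph{admits $\bR$ with slack $\epsilon$} if $R(\cS)\le C_\cS(\bH)-\epsilon$ for every nonempty $\cS\subseteq\{1,\ldots,K\}$.
\end{definition}

\section{Conventional Receiver Architectures}
\label{sec:conv}

\subsection{Joint ML Receiver}
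With white Gaussian codebooks, joint ML decoding achieves the region of tuples admitted with slack $0$ \cite{cv93}. For $\nu=0$ this is the capacity region, and it would not grow if the transmitters knew $\bH$. When all users have the same rate, the largest sum rate in the region is
\begin{equation}
\rml(\bH)=K\min_{\cS\neq\emptyset}\frac{C_\cS(\bH)}{|\cS|}. \label{eq:ml}
\end{equation}

\subsection{Successive Interference Cancellation}
Let $\mathbf{y}=\bM\bs+\mathbf{z}$, where $\bs$ and $\mathbf{z}$ are independent standard Gaussian vectors, and let $\mathbf{m}_q$ be the columns of $\bM$. The MMSE equalizer for entry $q$ creates a scalar Gaussian channel with signal-to-interference-plus-noise ratio
\begin{equation}
\sinr_q=\mathbf{m}_q^T\Big(\bI+\sum_{q'\ne q}\mathbf{m}_{q'}\mathbf{m}_{q'}^T\Big)^{-1}\mathbf{m}_q,
\qquad
\frac{1}{1+\sinr_q}=\big[(\bI+\bM^T\bM)^{-1}\big]_{qq}. \label{eq:sinr}
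\end{equation}
If the entries are decoded and cancelled one at a time, in any order, the rates $\frac12\log(1+\sinr)$ add up to $\frac12\log\det(\bI+\bM\bM^T)$ \cite{vg97}. So SIC loses no sum rate. Its weakness is that it offers only $K!$ ways to divide this sum among the users, and for most channels none of them matches the rates that the users have chosen.

\section{Proposed Architecture}
\label{sec:arch}

\subsection{Architecture Overview}

\begin{definition}[Transmitters]
\label{def:tx}
Fix integers $N,L\ge1$ and let $T=N+L+\nu$. User $k$ has a real filter $p_k[0],\ldots,p_k[L]$ of \emph{memory} $L$, whose response $P_k(\omega)=\sum_tp_k[t]e^{\ii t\omega}$ satisfies $|P_k(\omega)|\le1$. The user divides its message into $N$ equal parts and encodes each part with a SISO code of blocklength $n$. Transmission takes $n$ \emph{frames} of $T$ channel uses. In each frame, the user takes one symbol $s_k[q]$ from each of its codewords $q=0,\ldots,N-1$, and sends the convolution $p_k*s_k$ followed by $\nu$ zeros.
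\end{definition}

Placing each codeword across the frames is the standard way to combine coding with decision feedback \cite{gv05}. The frames do not interfere with each other. Each of them obeys $\mathbf{y}=\bM\bs+\mathbf{z}$, with the same $\mr T\times KN$ matrix $\bM$, whose columns are indexed by the pairs $(k,q)$. A net rate $R_k$ corresponds to the code rate
\[
r_k=R_kT/N.
\]

\begin{definition}[Receiver]
\label{def:rx}
The receiver is in \emph{state} $\bj\in\{0,\ldots,N\}^K$ if it has decoded and cancelled the first $j_k$ codewords of each user $k$. User $k$ is \emph{active} if $j_k<N$. Let $\bM_\bj$ consist of the columns $(k,q)$ with $q\ge j_k$. For an active user $k$, let $\sinr_k(\bj)$ be the value of \eqref{eq:sinr} for column $(k,j_k)$ of $\bM_\bj$, and put
\[
I_k(\bj)=\tfrac12\log\big(1+\sinr_k(\bj)\big).
\]
A \emph{step} of user $k$ decodes that codeword and increases $j_k$ by one. It is \emph{admissible} if $I_k(\bj)\ge r_k$. The architecture \emph{supports} $\bR$ over $\bH$ if a sequence of admissible steps leads from $(0,\ldots,0)$ to $(N,\ldots,N)$.
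\end{definition}

The next lemma confirms that supported rates can be approached with any good AWGN code, used as a black box.

\begin{lemma}
\label{lem:code}
Fix $\gamma_k<e^{2r_k}-1$. Give user $k$ any sequence of codes with codewords of norm $\sqrt n$ whose error probability vanishes over the AWGN channel of SNR $\gamma_k$. With the randomization described in the proof, the receiver recovers all messages by one SISO decoding per codeword. Its error probability vanishes as $n\to\infty$, uniformly over all $\bH$ over which $\bR$ is supported. In particular, all rates below $\bR$ are achievable.
\end{lemma}
\begin{IEEEproof}
Replace each codeword $\mathbf{c}$ by $\chi\mathbf{O}\mathbf{c}/\sqrt n$. Here $\mathbf{O}$ is a uniformly random orthogonal matrix and $\chi^2$ is chi-squared with $n$ degrees of freedom. Both are drawn independently for each codeword from the shared seed. All symbols $s_k[q]$ in all frames are then i.i.d.\ standard Gaussian.

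Suppose that the earlier cancellations use the true codewords. At an admissible step, the unbiased MMSE equalizer returns $\chi\mathbf{O}\mathbf{c}/\sqrt n$ plus independent white Gaussian noise of variance $1/\sinr_k(\bj)$. Multiplying by $\sqrt n\,\mathbf{O}^T/\chi$ gives an AWGN channel of SNR at least $(\chi^2/n)(e^{2r_k}-1)$. This exceeds $\gamma_k$ with probability tending to one, and the receiver can add noise to make it equal to $\gamma_k$. A union bound over the $KN$ steps bounds the probability that a first error occurs.

Finally, since $|P_k|\le1$, the energy sent by a user is at most a chi-squared variable with $nN$ degrees of freedom. As $N<T$, it exceeds $nT$ with vanishing probability, in which case the user sends zeros instead.
\end{IEEEproof}

\subsection{Prediction Theory Preliminaries}

Call $\bW(\omega)$ a \emph{weight} if it is a continuous, $2\pi$-periodic, positive definite matrix function with $\bW(-\omega)=\overline{\bW(\omega)}$. Define $\bGam(\bW)$ by
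\begin{equation}
\ba^*\bGam(\bW)\ba=\inf\Big\{\int\bv^*\bW\bv\;:\;\bv(\omega)=\ba+\sum_{t\ge1}\bv_te^{\ii t\omega},\ \sum_t\|\bv_t\|^2<\infty\Big\}. \label{eq:gamma}
\end{equation}
The right side is the squared distance from $\ba$ to a subspace of a Hilbert space, so it is a Hermitian form in $\ba$. It is positive definite because $\bW$ is bounded below. The substitution $\bv(\omega)\mapsto\overline{\bv(-\omega)}$ shows that $\bGam(\bW)$ is real. We write $\bSig(\bW)=\bGam(\bW)^{-1}$. The matrix $\bGam(\bW)$ is the one-step prediction error matrix associated with the spectral density $\bW$, and its determinant is given by the matrix Szeg\H{o} formula.

\begin{theorem}[{Wiener--Masani \cite{wm57}, Helson--Lowdenslager \cite{hl58}}]
\label{thm:szego}
For every weight, $\log\det\bGam(\bW)=\int\log\det\bW$.
\end{theorem}

For positive definite $\bX,\bX'$, let $d(\bX,\bX')$ be the least $u\ge0$ with $e^{-u}\bX\preceq\bX'\preceq e^u\bX$. This is Thompson's metric, and it is unchanged by inverting both matrices. The following lemma, which uses the classical device of multiplying by an outer function, says that a narrow frequency band has little influence on $\bSig$. It does so even if the weight is very badly conditioned.

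\begin{lemma}
\label{lem:lip}
For any two weights, $d\big(\bSig(\bW),\bSig(\bW')\big)\le\int d(\bW,\bW')$. In particular, if $\bW=\bI+\bV^*\bV$ and $\bW'=\bI+\bV'^*\bV'$, then
\begin{equation}
d\big(\bSig(\bW),\bSig(\bW')\big)\le2\int\log\big(1+\|\bV-\bV'\|\big). \label{eq:lip}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $u(\omega)=d(\bW(\omega),\bW'(\omega))$, a bounded function. Let $f(\omega)=\sum_{t\ge0}f_te^{\ii t\omega}$ be the bounded scalar outer function with $|f|^2=e^{-u}$ almost everywhere. It satisfies $|f_0|^2=e^{-\int u}$. If $\bv$ is feasible in \eqref{eq:gamma} for $\ba$, then $f\bv$ is feasible for $f_0\ba$. Therefore
\[
\int\bv^*\bW'\bv\;\ge\;\int(f\bv)^*\bW(f\bv)\;\ge\;e^{-\int u}\,\ba^*\bGam(\bW)\ba .
\]
Taking the infimum and then exchanging $\bW$ and $\bW'$ proves the first claim. For the second, the triangle inequality gives
\[
\|(\ba,\bV\ba)\|\le\|(\ba,\bV'\ba)\|+\|\bV-\bV'\|\,\|\ba\|\le(1+\|\bV-\bV'\|)\,\|(\ba,\bV'\ba)\|,
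\]
and likewise with $\bV$ and $\bV'$ exchanged.
\end{IEEEproof}

We measure how far a positive definite matrix is from being diagonal by
\[
\Delta(\bSig)=\sum_k\log\Sigma_{kk}-\log\det\bSig .
\]

\subsection{Achievable Rates}

We can now state the main result. The implied constants are absolute.

\begin{theorem}
\label{thm:main}
Let $K\ge2$, $\nu\ge0$, $\bar R\ge1$, and $0<\epsilon\le1/2$. Put $B=K+\nu+\bar R$ and $\lambda=\log(B/\epsilon)$. There exist an integer $N$ and filters $p_1,\ldots,p_K$, depending only on $(K,\nu,\bar R,\epsilon)$, with
\begin{equation}
L=O\big(B^{11}\lambda^2/\epsilon\big),\qquad T=O\big(B^{12}\lambda^2/\epsilon^2\big), \label{eq:size}
\end{equation}
and the following property. Let $\bR$ be any rate tuple with sum at most $\bar R$. Let $\bH$ be any channel of memory $\nu$, with any number of receive antennas, that admits $\bR$ with slack $\epsilon$. Then every state other than $(N,\ldots,N)$ has an admissible step. In particular, the architecture supports $\bR$ over $\bH$.
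\end{theorem}

The proof uses two lemmas and a proposition. Let $\bG(\omega)$ be a channel whose columns are indexed by $\cS$, let $\bj$ be a tuple of integers, and let $F=(F_k)$ be a tuple of scalar frequency responses. We associate with them the weight
\[
\bW_{\bG,F,\bj}=\bI+\bV^*\bV,\qquad \bV(\omega)=\bG(\omega)\,\mathrm{diag}\big(e^{\ii j_k\omega}F_k(\omega)\big)_{k\in\cS}.
\]
The first lemma compares the finite frame with a frame that never ends.

\begin{lemma}
\label{lem:frame}
Let $\cS$ be the set of active users in state $\bj$, and let $\bSig=\bSig(\bW_{\bH_\cS,P,\bj})$. Then $I_k(\bj)\ge-\frac12\log\Sigma_{kk}$ for all $k\in\cS$.
\end{lemma}
\begin{IEEEproof}
Let $\bE$ be the principal submatrix of $(\bI+\bM_\bj^T\bM_\bj)^{-1}$ on the indices $(k,j_k)$, $k\in\cS$. By \eqref{eq:sinr}, $I_k(\bj)=-\frac12\log E_{kk}$. Since $\bE^{-1}$ is a Schur complement, for real $\ba$ we have
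\[
\ba^T\bE^{-1}\ba=\min\big\{\|\bs\|^2+\|\bM_\bj\bs\|^2\;:\;s_k[j_k]=a_k\text{ for all }k\in\cS\big\}.
\]
Given such an $\bs$, put $v_k(\omega)=\sum_{t=0}^{N-1-j_k}s_k[j_k+t]e^{\ii t\omega}$. This $\bv$ is feasible in \eqref{eq:gamma}. The frame contains the entire convolution of $\bs$ with the filters and the channel, so Parseval's identity gives $\|\bs\|^2+\|\bM_\bj\bs\|^2=\int\bv^*\bW_{\bH_\cS,P,\bj}\bv$. Hence $\bE^{-1}\succeq\bSig^{-1}$, and so $\bE\preceq\bSig$.
\end{IEEEproof}

\begin{lemma}
\label{lem:gain}
If $\bH$ has memory $\nu$, then $\|\bH_\cS(\omega)\|\le2^\nu e^{C_\cS(\bH)}$ for all $\omega$.
\end{lemma}
\begin{IEEEproof}
For unit vectors $\ba,\mathbf{b}$, the function $g=\mathbf{b}^*\bH_\cS\ba$ is a polynomial of degree at most $\nu$ in $z=e^{\ii\omega}$. If it is nonzero, write it as $g_0\prod_m(z-z_m)$. By Jensen's formula,
\[
|g|\le2^\nu|g_0|\prod_m\max(1,|z_m|)=2^\nu\exp\int\log|g| .
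\]
Moreover, $\log|g|\le\log\|\bH_\cS\|\le\frac12\log\det(\bI+\bH_\cS^*\bH_\cS)$ at every frequency.
\end{IEEEproof}

The proposition is the heart of the argument. It is proved in Appendix~\ref{ap:decor}.

\begin{proposition}
\label{prop:decor}
In the setting of Theorem~\ref{thm:main}, let $\delta=\epsilon/(16K)$. There exist continuous responses $A_k$ with $|A_k|=1$ and $A_k(-\omega)=\overline{A_k(\omega)}$, and filters $P_k$ as in Definition~\ref{def:tx} of memory $L=O(B^{11}\lambda^2/\epsilon)$, such that the following hold with $N=\lceil2\bar R(L+\nu)/\epsilon\rceil$.
\begin{itemize}
\item[(a)] $|e^{-\ii L\omega/2}P_k(\omega)-A_k(\omega)|\le\delta e^{-B}$ for all $k$ and $\omega$.
\item[(b)] $\Delta\big(\bSig(\bW_{\bG,A,\bj})\big)\le\epsilon/2$ for every nonempty $\cS$, every $\bj\in\{0,\ldots,N-1\}^{\cS}$, and every channel $\bG$ of memory $\nu$ with $\sup_\omega\|\bG(\omega)\|\le e^B$.
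\end{itemize}
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take the filters and the value of $N$ from Proposition~\ref{prop:decor}. Then \eqref{eq:size} holds, and for every $\cS$,
\begin{equation}
r(\cS)\le R(\cS)+\bar R\,\frac{L+\nu}{N}\le R(\cS)+\frac{\epsilon}{2}. \label{eq:overhead}
\end{equation}
Suppose that some state $\bj$, with a nonempty set $\cS$ of active users, has no admissible step. That is, $I_k(\bj)<r_k$ for all $k\in\cS$.

Multiplying $\bH$ by a scalar in $(0,1]$ can only increase $(\bI+\bM_\bj^T\bM_\bj)^{-1}$, so it preserves these inequalities. We may therefore assume that $C_\cS(\bH)=R(\cS)+\epsilon$. Lemma~\ref{lem:gain} then gives $\|\bH_\cS(\omega)\|\le2^\nu e^{\bar R+1}\le e^B$.

Let $\bSig=\bSig(\bW_{\bH_\cS,A,\bj})$. A delay common to all users does not change the weight. So (a) and \eqref{eq:lip} give $\bSig(\bW_{\bH_\cS,P,\bj})\preceq e^{2\delta}\bSig$. Since the $A_k$ have unit modulus, Theorem~\ref{thm:szego} gives $-\frac12\log\det\bSig=C_\cS(\bH)$. Using Lemma~\ref{lem:frame} and then (b),
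\begin{align*}
r(\cS)\;>\;\sum_{k\in\cS}I_k(\bj)\;&\ge\;-\frac12\sum_{k\in\cS}\log\Sigma_{kk}-K\delta\\
&=\;C_\cS(\bH)-\frac12\Delta(\bSig)-K\delta\;\ge\;R(\cS)+\epsilon-\frac\epsilon4-\frac{\epsilon}{16}.
\end{align*}
This contradicts \eqref{eq:overhead}.
\end{IEEEproof}

\subsection{Selecting the Filters}
\label{sec:filters}

Each filter multiplies narrow subbands by independent random signs. The transitions between subbands are smoothed in phase, so the gain stays equal to one.

Fix an integer $D\ge1$ and signs $\zeta_0,\ldots,\zeta_D\in\{\pm1\}$. Extend them to an even, $2D$-periodic sequence on $\mathbb{Z}$. Define integers $m_b$, $b\in\mathbb{Z}$, by setting $m_0=0$, and $m_{b+1}-m_b=1$ if $\zeta_{b+1}\ne\zeta_b$ and $m_{b+1}-m_b=0$ otherwise. Let $[x]$ be the integer nearest to $x$, and let $Z\sim\mathcal{N}(0,1)$. Put
\begin{equation}
\theta(x)=\mathbb{E}\,m_{[x+Z]},\qquad A(\omega)=\zeta_0\exp\big(\ii\pi\,\theta(D\omega/\pi)\big). \label{eq:filter}
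\end{equation}

\begin{lemma}
\label{lem:filter}
The function $A$ is continuous and $2\pi$-periodic, with $|A|=1$ and $A(-\omega)=\overline{A(\omega)}$. It has the following properties.
\begin{itemize}
\item[(i)] Negating all the signs negates $A$.
\item[(ii)] Let $A'$ be built from signs that differ only at the index $b$. Let $u$ be the distance from $D\omega/\pi$ to $\{\pm b\}+2D\mathbb{Z}$. Then $|A(\omega)-A'(\omega)|\le6e^{-(u-1)_+^2/2}$, where $(x)_+=\max(x,0)$.
\item[(iii)] For $0<\eta<1$ and $L=2\lceil D(8+\log(D/\eta))\rceil$, there is a real filter $P$ of memory $L$ with $|P|\le1$ and $|e^{-\ii L\omega/2}P-A|\le2\eta$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{ap:filter}. Appendix~\ref{ap:decor} shows that if each user draws its signs independently and uniformly, with $D$ of order $B^{10}\lambda/\epsilon$, then Proposition~\ref{prop:decor} holds with probability at least $1-\epsilon$. The users therefore need not coordinate their choices.

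\subsection{Implementation Issues}

The receiver finds its decoding order without any search: by Theorem~\ref{thm:main}, it may take any admissible step. Computing the order and the equalizers takes $KN$ matrix inversions of size at most $KN$, once per channel realization. What remains is linear filtering and one SISO decoding per codeword. Apart from the SISO decoders, the cost is polynomial in $K$, $\mr$, $\nu$, $\bar R$, $1/\epsilon$, and $n$. The rotations in Lemma~\ref{lem:code} serve only to make the interference exactly Gaussian, and they are not needed for i.i.d.\ Gaussian codebooks.

Unlike the integer-forcing receiver, this receiver feeds its decisions back, and its delay is $nT$ channel uses. We have not tried to optimize the powers of $B$ in \eqref{eq:size}, and we make no claim about performance with short frames.

\section{Fixed Channel Matrices: How Much Memory Is Needed}
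\label{sec:fixed}

For fixed $K$, $\nu$, and $\bar R$, Theorem~\ref{thm:main} uses $L=O(\epsilon^{-1}\log^2(1/\epsilon))$ and $T=O(\epsilon^{-2}\log^2(1/\epsilon))$. The next theorem shows that no choice of filters does substantially better, even for two users and one receive antenna.

\begin{theorem}
\label{thm:converse}
For every $R>0$ there exist $c,\epsilon_0>0$ with the following property. Let $K=2$, $\mr=1$, $\nu=0$, and $0<\epsilon\le\epsilon_0$. Suppose that an architecture as in Definitions~\ref{def:tx} and~\ref{def:rx} supports $(R,R)$ over every channel that admits $(R,R)$ with slack $\epsilon$. Then
\[
L\ge c/\epsilon\qquad\text{and}\qquad T\ge c/\epsilon^2 .
\]
\end{theorem}

The proof is in Appendix~\ref{ap:converse}. It shows that the receiver needs on the order of $1/\epsilon$ different offsets between the two users, while filters of memory $L$ provide only $O(L)$ useful ones.

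\section{Slow Fading and Oblivious Interference Mitigation}
\label{sec:fading}

\subsection{Outage Behavior}
Let $\bH$ be random, and let each user transmit at rate $R/K$. The outage probability $p_{\mathrm{outage}}(R)$ is the probability that this tuple is not supported.

\begin{corollary}
\label{cor:outage}
For every $R>0$ and $0<\epsilon\le1/2$, there are filters, with $T$ polynomial in $K+\nu+R$ and $1/\epsilon$, such that for every $\mr$ and every distribution of $\bH$,
\[
p_{\mathrm{outage}}(R)\le\mathbb{P}\big(\rml(\bH)<R+\epsilon\big).
\]
\end{corollary}
\begin{IEEEproof}
If $\rml(\bH)\ge R+\epsilon$, then by \eqref{eq:ml} the channel admits the equal-rate tuple with slack $\epsilon/K$. Apply Theorem~\ref{thm:main} with this slack and $\bar R=\max(R,1)$.
\end{IEEEproof}

Thus, the outage rate is within $\epsilon$ of that of joint ML decoding, at every SNR and every outage level. In particular, under flat Rayleigh fading the architecture attains the optimal multiple-access DMT of \cite{tvz04}, with a frame length polynomial in the logarithm of the SNR. This includes the case of more users than receive antennas.

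\subsection{External Interference}
Consider the flat channel $\mathbf{y}=\bH\mathbf{x}+\mathbf{J}\bv+\mathbf{z}$ of \cite[Section VII]{zneg14}. Here $\bv$ is white Gaussian interference of power $\mathsf{INR}$, and only the receiver knows $\mathbf{J}$. The joint ML sum rate $\rml(\bH,\mathbf{J})$ is \eqref{eq:ml} evaluated at the whitened channel $(\bI+\mathsf{INR}\,\mathbf{J}\mathbf{J}^T)^{-1/2}\bH$. Integer-forcing attains the generalized degrees-of-freedom of this rate for almost all $\bH$ and $\mathbf{J}$ \cite{zneg14}. Since Theorem~\ref{thm:main} applies to the whitened channel, we obtain the rate itself, with no exceptional set.

\begin{corollary}
The filters of Corollary~\ref{cor:outage} support the sum rate $R$ for all $\bH$, $\mathbf{J}$, and $\mathsf{INR}$ with $\rml(\bH,\mathbf{J})\ge R+\epsilon$.
\end{corollary}

\section{General Memoryless Channels}
\label{sec:dmc}

The argument that the receiver cannot get stuck is not specific to Gaussian channels. If the SISO codes need not be AWGN codes, the filters can be replaced by interleavers.

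Let user $k$ have a finite input alphabet $\mathcal{X}_k$, and let $X_1,\ldots,X_K$ be independent inputs with fixed distributions. Each user sends $N$ codewords of length $n$ and rate $r_k$, taken from independent i.i.d.\ codebooks, over $N+F-1$ blocks of length $n$. Draw delays $\delta_{k,t}$ independently and uniformly from $\{0,\ldots,F-1\}$, and reveal them to the receivers. Symbol $t$ of codeword $q$ of user $k$ is sent in position $t$ of block $q+\delta_{k,t}$. Empty positions carry known i.i.d.\ pilots, which we regard as codewords with indices outside $\{0,\ldots,N-1\}$. The net rate is $r_kN/(N+F-1)$. Nothing in this construction depends on the channel.

\begin{theorem}
\label{thm:dmc}
Consider a receiver with any memoryless channel $p(y|x_1,\ldots,x_K)$. Suppose that a set $\cU$ of users satisfies
\begin{equation}
\sum_{k\in\cS}\Big(r_k+\frac{\log|\mathcal{X}_k|}{F}\Big)<I\big(X_\cS;Y\,\big|\,X_{\cU\setminus\cS}\big)\qquad\text{for all nonempty }\cS\subseteq\cU. \label{eq:dmc}
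\end{equation}
Then the codewords of the users in $\cU$ can be decoded one at a time, each over a memoryless point-to-point channel whose mutual information exceeds its rate. In particular, the error probability vanishes as $n\to\infty$.
\end{theorem}
\begin{IEEEproof}
Consider a state $(j_k)_{k\in\cU}$ with a nonempty active set $\cS$. Fix a position $t$ and put $\tau_\ell=j_\ell+\delta_{\ell,t}$ for $\ell\in\cS$. Symbol $t$ of codeword $j_k$ of user $k\in\cS$ meets symbol $t$ of codeword $\tau_k-\delta_{\ell,t}$ of user $\ell$. That symbol is known if $\ell\in\cU\setminus\cS$, or if $\ell\in\cS$ and $\tau_\ell>\tau_k$.

Give the decoder the channel output, the delays, and these known symbols, and treat all other symbols as noise. The resulting channel is memoryless in $t$. Its mutual information is $I_k=\mathbb{E}\,g_k(\tau_k)$, where
\[
g_k(u)=\mathbb{E}\,I\big(X_k;Y\,\big|\,X_{\cU\setminus\cS},\,X_{\{\ell\in\cS\setminus\{k\}:\ \tau_\ell>u\}}\big)\in\big[0,\log|\mathcal{X}_k|\big]
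\]
and the expectation in $g_k$ is over the delays of the other users.

Now expand $I(X_\cS;Y|X_{\cU\setminus\cS})$ by the chain rule, in order of decreasing $\tau_k$ with ties broken arbitrarily. Every predecessor $\ell$ of $k$ has $\tau_\ell>\tau_k-1$. Since the inputs are independent, conditioning on more of them can only increase each term. Averaging over the delays gives
\[
I\big(X_\cS;Y\,\big|\,X_{\cU\setminus\cS}\big)\le\sum_{k\in\cS}\mathbb{E}\,g_k(\tau_k-1)=\sum_{k\in\cS}\Big(I_k+\frac{g_k(j_k-1)-g_k(j_k+F-1)}{F}\Big).
\]
By \eqref{eq:dmc}, $I_k>r_k$ for some $k\in\cS$, so decoding can continue from every state. The resulting order depends only on the channel, and a union bound over its steps completes the proof.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:dmc} applies to any number of receivers at once, each choosing its own set $\cU$ containing its desired users. Letting $N$ and then $F$ grow gives, for a fixed product input distribution, the region that is optimal for random codes in an interference network \cite{bek15}. Hence the conclusion of \cite{wkcps}, that point-to-point decoders suffice, holds for any number of senders and receivers, and with encoders that are not designed for the channel.
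\end{remark}

\begin{remark}
Suppose that the inputs are binary and uniform. Take arbitrary codes, and add to each codeword an independent uniform sequence known to the receiver. The proof is unchanged, and each induced channel is a binary memoryless symmetric channel of capacity $I_k$. Any code that is universal for this class of channels can therefore be used. An example is a spatially coupled LDPC code under belief propagation \cite{kru13}, with a high-rate outer code to remove residual bit errors.
\end{remark}

\section{Concluding Remarks and Extensions}

In a MIMO uplink with no channel knowledge at the transmitters, single-user decoding costs no rate. Fixed filters at the transmitters give the receiver enough decoding orders to match any rate tuple inside the joint ML region, and a greedy rule finds a suitable order.

Several questions remain. Our filters are random, and explicit filters with the same memory would be of interest. The powers of $B$ in \eqref{eq:size} are unlikely to be the best possible. Finally, Theorem~\ref{thm:converse} concerns time-invariant filters and in-order decoding of each user's codewords. It leaves open whether other linear precoders can use shorter frames.

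\appendices

\section{Proof of Lemma~\ref{lem:filter}}
\label{ap:filter}

Because the signs are even and $2D$-periodic, $m_{-b}=-m_b$ and $m_{b+2D}=m_b+2m_D$. Hence $\theta$ is odd and $\theta(x+2D)=\theta(x)+2m_D$. This gives the periodicity and the conjugate symmetry of $A$. Negating all the signs leaves $(m_b)$ unchanged, which proves (i).

For (ii), we may assume $u>1$, since $|A-A'|\le2$. Let $x=D\omega/\pi$ and $b_0=[x]$. Since $\zeta_{b_0}=\zeta_0(-1)^{m_{b_0}}$,
\[
A(\omega)=\zeta_{b_0}\exp\big(\ii\pi\,\mathbb{E}\,[m_{[x+Z]}-m_{b_0}]\big).
\]
The sign $\zeta_{b_0}$ is the same for $A$ and $A'$. The difference $m_{[x+Z]}-m_{b_0}$ depends only on signs whose indices are within $|Z|+1/2$ of $x$. It is therefore also the same when $|Z|\le u-1$. In all cases it lies between $0$ and $[x+Z]-b_0$, so it changes by at most $|Z|+1$. Thus
\[
|A(\omega)-A'(\omega)|\le\pi\,\mathbb{E}\big[(|Z|+1)\mathbf{1}_{\{|Z|>u-1\}}\big]\le\pi\big(\sqrt{2/\pi}+1\big)e^{-(u-1)^2/2}\le6e^{-(u-1)^2/2}.
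\]

For (iii), let $\phi$ be the standard Gaussian density. Then
\[
\theta'(x)=\sum_{b\in\mathbb{Z}}(m_{b+1}-m_b)\,\phi(x-b-1/2),
\]
so $\theta$ extends to an entire function. We have $|\phi(x+\ii y)|=e^{y^2/2}\phi(x)$ and $\sum_b\phi(x-b)\le1+\phi(0)$. For $|y|\le1$, it follows that $|\theta'(x+\ii y)|\le\sqrt e\,(1+\phi(0))<2.4$, and hence $|\mathrm{Im}\,\theta(x+\ii y)|<2.4$. Therefore $|A(\omega)|\le e^8$ on the strip $|\mathrm{Im}\,\omega|\le\pi/D$.

Shifting the contour, the Fourier coefficients of $A$ satisfy $|a_t|\le e^{8-\pi|t|/D}$. They are real by conjugate symmetry. Consequently
\[
\sum_{|t|>L/2}|a_t|\le\frac{2D}{\pi}\,e^{8-\pi L/(2D)}\le\eta .
\]
The filter $p[t]=a_{t-L/2}/(1+\eta)$, $0\le t\le L$, has the required properties.

\section{Proof of Proposition~\ref{prop:decor}}
\label{ap:decor}

We need two facts about the correlation coefficients $\kappa_{k\ell}(\bSig)=\Sigma_{k\ell}/\sqrt{\Sigma_{kk}\Sigma_{\ell\ell}}$.

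\begin{lemma}
\label{lem:corr}
Let $\bSig,\bSig'$ be real positive definite matrices of the same size, at most $K$, and let $\beta=d(\bSig,\bSig')$.
\begin{itemize}
\item[(i)] $|\kappa_{k\ell}(\bSig)-\kappa_{k\ell}(\bSig')|\le4\beta$ and $|\Delta(\bSig)-\Delta(\bSig')|\le2K\beta$.
\item[(ii)] If $|\kappa_{k\ell}(\bSig)|\le\xi\le1/(2K)$ for all $k\ne\ell$, then $\Delta(\bSig)\le K^2\xi^2$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Each $\log\Sigma_{kk}$ changes by at most $\beta$, and $\log\det\bSig$ changes by at most $K\beta$. This proves the bound on $\Delta$ in (i). The bound on $\kappa_{k\ell}$ is trivial if $\beta>1$, so let $\beta\le1$. By a diagonal congruence, assume that $\bSig$ has unit diagonal. With $h=e^\beta-1\le2\beta$, we have $-h\bSig\preceq\bSig'-\bSig\preceq h\bSig$, and so $|\Sigma'_{k\ell}-\Sigma_{k\ell}|\le h$. Also, $\sqrt{\Sigma'_{kk}\Sigma'_{\ell\ell}}$ is within $h$ of $1$, so $|\kappa_{k\ell}(\bSig')-\Sigma'_{k\ell}|\le h$. Adding the two bounds proves (i).

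For (ii), let $1+x_m$ be the eigenvalues of the matrix $(\kappa_{k\ell})$. Then $\sum_mx_m=0$ and $\sum_mx_m^2\le K^2\xi^2\le1/4$. Since $x-\log(1+x)\le x^2$ for $|x|\le1/2$, we get $\Delta(\bSig)=\sum_m\big(x_m-\log(1+x_m)\big)\le K^2\xi^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:decor}]
Let $D=\lceil c_0B^{10}\lambda/\epsilon\rceil$, where $c_0\ge2$ is an absolute constant to be chosen below. Note that $B\ge3$ and $\lambda>1$. Draw signs $\zeta_{k,b}$, for $1\le k\le K$ and $0\le b\le D$, independently and uniformly. Build $A_k$ from the signs of user $k$ by \eqref{eq:filter}. Let $P_k$ be given by Lemma~\ref{lem:filter}(iii) with $\eta=\delta e^{-B}/2$. Then (a) holds, and $L=O(DB\lambda)$ once $c_0$ is fixed. It remains to prove (b).

\emph{Step 1: One channel and one state.} Fix $\cS$, $\bj$, a channel $\bG$ with $\sup_\omega\|\bG(\omega)\|\le e^B$, and distinct $k,\ell\in\cS$. Let $\kappa=\kappa_{k\ell}(\bSig(\bW_{\bG,A,\bj}))$.

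Negating all the signs of user $k$ preserves the distribution of the signs. By Lemma~\ref{lem:filter}(i), it conjugates the weight by the constant diagonal matrix that negates coordinate $k$. By \eqref{eq:gamma}, it conjugates $\bSig$ in the same way, and so it negates $\kappa$. Hence $\mathbb{E}\,\kappa=0$.

Next, change the vector $(\zeta_{1,b},\ldots,\zeta_{K,b})$ for a single $b$. By \eqref{eq:lip} and Lemma~\ref{lem:filter}(ii), the matrix $\bSig$ moves in the metric $d$ by at most
\[
\beta=\frac4D\int_0^\infty\log\Big(1+6e^{B-(u-1)_+^2/2}\Big)\,du .
\]
Here we used that $D\omega/\pi$ ranges over a circle of length $2D$ containing at most two changed indices. The integrand is always at most $B+2$, and it is at most $e^{-(u-1)^2/4}$ for $u\ge1+2\sqrt{B+2}$. Thus $\beta=O(B^{3/2}/D)$.

By Lemma~\ref{lem:corr}(i), $\kappa$ is a function of $D+1$ independent vectors, and changing one of them changes $\kappa$ by at most $4\beta$. Let $\xi=\sqrt\epsilon/(2K)$. McDiarmid's inequality \cite{mcdiarmid89} gives
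\begin{equation}
\mathbb{P}\big(|\kappa|>\xi\big)\le2\exp\Big(-\frac{2\xi^2}{(D+1)(4\beta)^2}\Big)\le2\exp\Big(-\frac{c_1\epsilon D}{B^5}\Big)\le2\exp\big(-c_0c_1B^5\lambda\big), \label{eq:conc}
\end{equation}
where $c_1>0$ is an absolute constant that does not depend on $c_0$.

\emph{Step 2: All channels and all states.} The weight depends on $\bG$ only through $\bG^*\bG$. This is unchanged if we multiply the tap matrix $[\bG_0\ \cdots\ \bG_\nu]$ on the left by an orthogonal matrix, or add or delete zero rows. The tap matrix has at most $K(\nu+1)$ columns, so we may assume that it has exactly $K(\nu+1)$ rows.

For each $\cS$, the channels now form a real vector space of dimension at most $K^2(\nu+1)^2\le B^4$, with the norm $\sup_\omega\|\bG(\omega)\|$. By the usual volume argument, the ball of radius $e^B$ in this space contains a $\delta$-net with at most $(3e^B/\delta)^{B^4}$ points. There are at most $(N+1)^K$ pairs $(\cS,\bj)$ and at most $K^2$ pairs $(k,\ell)$. Moreover, $\log(N+1)=O(\lambda+\log c_0)$. The total number of choices of $\cS$, $\bj$, a net point, and $(k,\ell)$ therefore has logarithm
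\[
O\big(B^5\lambda+B\log c_0\big),
\]
with an implied constant independent of $c_0$. If $c_0$ is large enough, then \eqref{eq:conc} and a union bound show that $|\kappa|\le\xi$ for all these choices, with probability at least $1-e^{-\lambda}\ge1-\epsilon$.

Fix signs for which this happens. Lemma~\ref{lem:corr}(ii) gives $\Delta\le K^2\xi^2=\epsilon/4$ at every net point. By \eqref{eq:lip}, moving from a net point to a channel within distance $\delta$ moves $\bSig$ by at most $2\delta$. By Lemma~\ref{lem:corr}(i), this changes $\Delta$ by at most $4K\delta=\epsilon/4$. This proves (b).
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:converse}}
\label{ap:converse}

In this appendix, constants depend only on $R$, and $\epsilon$ is sufficiently small in terms of $R$. Put
\[
\gamma=e^{2R}-1,\qquad\sigma=e^{4R+2\epsilon}-1\ge2\gamma+\gamma^2,\qquad r=RT/N .
\]
Define $\mu>0$ by $\frac12\log(1+\gamma+\gamma^2/4)=R+3\mu$. Consider the channels $\bH=[\sqrt a\ \ \sqrt b\,]$ with
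\[
a\in\mathcal{J}=\big[\gamma+\gamma^2/4,\ \gamma+3\gamma^2/4\big],\qquad b=\sigma-a\ge\gamma+\gamma^2/4 .
\]
For $\epsilon\le3\mu$, each of them admits $(R,R)$ with slack $\epsilon$. So for each $a\in\mathcal{J}$, we can fix a path of $2N$ admissible steps from $(0,0)$ to $(N,N)$. We identify a step by its user and its starting state, and call $I_k(\bj)-r\ge0$ its \emph{excess}.

\emph{Step 1: The total excess is small.} The rates along a path add up to $\frac12\log\det(\bI+\bM\bM^T)$, where $\bM\bM^T$ is $T\times T$. By the arithmetic-geometric mean inequality and $\|p_k\|\le1$,
\[
2RT=2Nr\le\frac12\log\det(\bI+\bM\bM^T)\le\frac T2\log\Big(1+\frac NT\big(a\|p_1\|^2+b\|p_2\|^2\big)\Big)\le(2R+\epsilon)T .
\]
It follows that $N/T=1-O(\epsilon)$, $\|p_k\|^2=1-O(\epsilon)$, and $r=R+O(\epsilon)$. It also follows that the total excess of each path is at most $\epsilon T\le2\epsilon N$.

\emph{Step 2: Paths stay mostly near the diagonal.} Let $m=c_2L$, where the integer $c_2\ge2$ satisfies $(1-1/c_2)(R+3\mu)\ge R+2\mu$. Consider a step of user 1 from a state with $j_2-j_1\ge m$. After cancellation, the $m$ outputs at times $j_1,\ldots,j_1+m-1$ contain nothing from user 2. They equal $\sqrt a\,\mathbf{Q}\bs+\mathbf{z}$, where $\bs$ holds the next $m$ symbols of user 1 and $\mathbf{Q}$ is the $m\times m$ lower triangular Toeplitz matrix of $p_1$.

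Expand the mutual information $\frac12\log\det(\bI+a\mathbf{Q}^T\mathbf{Q})$ by the chain rule over the symbols in order. By the Toeplitz structure, each term equals the information about the first symbol carried by an initial segment of these outputs. Each term is therefore at most $I_1(\bj)$. Now $\|\mathbf{Q}\|\le1$, $\mathrm{tr}\,\mathbf{Q}^T\mathbf{Q}\ge(m-L)\|p_1\|^2$, and $\log(1+ax)\ge x\log(1+a)$ for $x\in[0,1]$. Hence
\[
I_1(\bj)\ge\frac{1}{2m}\log\det(\bI+a\mathbf{Q}^T\mathbf{Q})\ge\Big(1-\frac Lm\Big)\|p_1\|^2(R+3\mu)\ge r+\mu .
\]
The same bound holds for a step of user 2 from a state with $j_1-j_2\ge m$. By Step 1, a path has at most $2\epsilon N/\mu\le N/4$ steps of these two kinds.

A path begins and ends on the diagonal. So its number of user-1 steps from states with $j_1-j_2\ge m$ equals its number of user-2 steps from states with $j_1-j_2\ge m+1$. Therefore, at least $3N/4$ of its $N$ user-1 steps start in the band $|j_1-j_2|<m$.

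\emph{Step 3: Different channels need different steps.} Fix a step of user 1. By \eqref{eq:sinr}, its SINR on the channel with parameter $a$ is $\mathbf{f}^T\bX_a^{-1}\mathbf{f}$, where
\[
\bX_a=\frac1a\,\bI+\mathbf{K}_1+\frac{\sigma-a}{a}\,\mathbf{K}_2 .
\]
Here $\mathbf{f}$ is a shift of $p_1$, and $\mathbf{K}_k$ is the sum of the outer products of the interfering shifts of $p_k$. None of these depends on $a$, and $\mathbf{0}\preceq\mathbf{K}_k\preceq\bI$ because $|P_k|\le1$. Thus $\bX_a\preceq\frac{1+\sigma}{a}\bI$, and for $a'>a$ in $\mathcal{J}$,
\[
\bX_{a'}\preceq\bX_a-\Big(\frac1a-\frac1{a'}\Big)\bI\preceq\Big(1-\frac{a'-a}{\sigma(1+\sigma)}\Big)\bX_a .
\]
If the step is admissible for $a$, its SINR is at least $\gamma$. By the last display, its excess for $a'$ is then at least $c_3(a'-a)$, for a constant $c_3>0$.

\emph{Step 4: Counting.} Take a grid in $\mathcal{J}$ with spacing $8\epsilon/c_3$. It has $\Omega(1/\epsilon)$ points. On the path of a grid point, any user-1 step that is shared with the path of a smaller grid point has excess at least $8\epsilon$. By Step 1, there are at most $N/4$ such steps. So each grid point contributes at least $N/2$ user-1 steps in the band that no smaller grid point uses. The band contains at most $2mN$ user-1 steps. Hence $m=\Omega(1/\epsilon)$, and so $L=\Omega(1/\epsilon)$. Finally, $L/T=1-N/T=O(\epsilon)$ gives $T=\Omega(1/\epsilon^2)$.

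\end{document}
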